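\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\im}{im}
\newcommand{\presn}[2]{\langle#1\mid#2\rangle}
\newcommand{\set}[2]{\{#1\mid#2\}}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}

\title{A short proof of the shortest presentations for transformation monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The symmetric inverse monoid $I_n$, the full transformation monoid $T_n$, and
the partial transformation monoid $PT_n$ can each be defined by adjoining
generators and relations to a presentation for the symmetric group. Aird,
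Mitchell, and Whyte proved that at least $3$, $4$, and $8$ relations,
respectively, must be adjoined, and found presentations attaining these bounds.
We give a short proof of their three theorems, for the same presentations and
the same degrees. One normal form replaces the three classical presentations on
which the original proof depends, one argument gives all three lower bounds,
and no computer calculation is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Presentations for the symmetric inverse monoid $I_n$, the full transformation
monoid $T_n$, and the partial transformation monoid $PT_n$ go back to
Popova~\cite{Popova}, Aizenstat~\cite{Aizenstat}, and Sutov~\cite{Sutov}. Others
were found by Iwahori and Iwahori~\cite{Iwahori} and by
East~\cite{EastI,EastPT}; see~\cite[Chapter~9]{GM} for a textbook account. In a
monoid presentation for any of these monoids, the generators and relations that
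represent permutations define the symmetric group $S_n$. Following~\cite{AMW},
we call the remaining relations \defn{non-$S_n$ relations}.

The classical work gives presentations for $I_n$, $T_n$, and $PT_n$ with $5$,
$7$, and $12$ non-$S_n$ relations. Ru\v{s}kuc~\cite{Ruskuc} asked for the least
possible numbers for $I_n$ and $T_n$. Aird, Mitchell, and
Whyte~\cite[Theorems~1.4--1.6]{AMW} answered both questions, and the one for
$PT_n$, with the three theorems below. Our purpose is to prove these theorems
more simply.

In each statement, $\presn{A}{R}$ is an arbitrary monoid presentation for $S_n$,
and a permutation stands for any word over $A$ representing it. The new letter
$\zeta$ represents the map that sends $2$ to $1$ and fixes every other point,
and the new letter $\eta$ represents the identity map on $\{2,\ldots,n\}$. The
relations are labelled as in~\cite{AMW}.

\begin{theorem}[\textbf{Symmetric inverse monoid}]\label{thm-I}
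Let $n\geq 3$. The generators $A\cup\{\eta\}$, subject to $R$ and
\begin{align}
(2,3)\eta&=\eta(2,3),\tag{I2}\label{I2}\\
(2,3,\ldots,n)\eta&=\eta^2(2,3,\ldots,n),\tag{I6}\label{I6}\\
(1,2)\eta(1,2)\eta(1,2)\eta(1,2)&=\eta(1,2)\eta,\tag{I7}\label{I7}
\end{align}
define $I_n$. No presentation for $I_n$ has fewer than $3$ non-$S_n$ relations.
\end{theorem}

\begin{theorem}[\textbf{Full transformation monoid}]\label{thm-T}
Let $n\geq 7$. Put $\alpha=(3,4)$, $\beta=(3,\ldots,n)$ for odd $n$, and
$\alpha=(3,\ldots,n)$, $\beta=(3,7,6,4,5)$ for even $n$. The generators
$A\cup\{\zeta\}$, subject to $R$ and
\begin{align}
(1,n)(2,3)\zeta(1,n)(2,3)\zeta&=\zeta(1,n)(2,3)\zeta(1,n)(2,3),
  \tag{T7}\label{T7}\\
(2,3)\zeta(2,3)\zeta(2,3)\zeta(2,3)&=\zeta(2,3)\zeta,\tag{T8}\label{T8}\\
\alpha^{-1}\zeta\alpha&=\zeta(1,3)\zeta(1,3),\tag{T$\alpha$}\label{Ta}\\
\beta^{-1}\zeta\beta&=(1,2)\zeta(1,3)\zeta(1,3),\tag{T$\beta$}\label{Tb}
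\end{align}
define $T_n$. For every $n\geq 4$, no presentation for $T_n$ has fewer than $4$
non-$S_n$ relations.
\end{theorem}

\begin{theorem}[\textbf{Partial transformation monoid}]\label{thm-PT}
Let $n\geq 7$. Put
\[
\begin{array}{lllll}
\alpha=(3,\ldots,n),&\beta=(4,6),&\gamma=(2,\ldots,n),&\delta=(2,3)(4,6)
  &\text{for odd }n,\\
\alpha=(3,5,4),&\beta=(3,\ldots,n),&\gamma=(2,3,5,4),&\delta=(2,\ldots,n)
  &\text{for even }n.
\end{array}
\]
The generators $A\cup\{\zeta,\eta\}$, subject to $R$, \eqref{T7}, \eqref{T8},
and
\begin{align}
(1,3)\eta(1,3)\zeta&=\zeta(1,3)\eta(1,3),\tag{P5}\label{P5}\\
(1,2)\eta(1,2)\eta(1,2)&=\zeta\eta,\tag{P6}\label{P6}\\
\alpha^{-1}\zeta\alpha&=(1,2)\zeta(1,2)\eta(1,2),\tag{P$\alpha$}\label{Pa}\\
\beta^{-1}\zeta\beta&=\zeta(1,2)\eta(1,2),\tag{P$\beta$}\label{Pb}\\
\gamma^{-1}\eta\gamma&=\eta(1,2)\zeta(1,2),\tag{P$\gamma$}\label{Pg}\\
\delta^{-1}\eta\delta&=\eta(1,2)\zeta(1,2),\tag{P$\delta$}\label{Pd}
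\end{align}
define $PT_n$. For every $n\geq 4$, no presentation for $PT_n$ has fewer than
$8$ non-$S_n$ relations.
\end{theorem}

The proof in~\cite{AMW} deduces the classical presentations from these ones,
passing for $T_n$ and $PT_n$ through intermediate presentations with $5$ and $9$
non-$S_n$ relations. Its main step is to show that $\zeta$ and $\eta$ commute
with certain alternating groups. This takes four derivations in the monoids and
five special generating sets for those groups, two of which are checked by
computer in the smallest degree. Our proof differs in three ways.
\begin{enumerate}[(1)]
\item We study the group of those $g$ that conjugate $\zeta$ to $\zeta$ or to
$(1,2)\zeta$, according as $g$ is even or odd. It contains the odd permutation
$c=\alpha\beta^{-1}$ and a conjugate of $c$ or $c^2$, and these two elements
already generate a symmetric group. Each of the long derivations becomes an
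inclusion of stabilisers.
\item We treat ``undefined'' as an extra point $0$, so that $\zeta$ and $\eta$
become maps of the same kind. One short normal form argument then serves all
three monoids, and neither the classical presentations nor the intermediate ones
are needed.
\item We obtain the three lower bounds together, by counting relations in each
double coset of $S_n$. We include the bound for $I_3$, which is only outlined
in~\cite[Section~4.3]{AMW}.
\end{enumerate}
The only result we quote is Jordan's theorem on primitive groups containing a
$3$-cycle.

Several ideas are taken from~\cite{AMW}: the use of $\alpha\beta^{-1}$, the
proof of idempotence by conjugating with an odd permutation, and the use of
leading permutations and kernels for the lower bounds. Lemma~\ref{lem-commute}
and the first paragraph of Section~\ref{sec-I} condense calculations made there.
Adjoining a point $0$ and factorising a map as an idempotent times a permutation
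are standard devices, and Proposition~\ref{prop-normal} is a variant of the
classical presentations cited above. That relations of rank $n-2$ cannot be
avoided is also part of the main theorem of Ru\v{s}kuc and Yayi~\cite{RY}.

Section~\ref{sec-prelim} fixes notation and establishes the normal form.
Section~\ref{sec-gen} contains the facts that we need about permutations, and
Section~\ref{sec-lower} the lower bounds. The three presentations are verified
in Sections~\ref{sec-I}, \ref{sec-T}, and~\ref{sec-PT}.

\section{Preliminaries}\label{sec-prelim}

Throughout, $n\geq3$ and $M$ is one of $I_n$, $T_n$, and $PT_n$. Maps act on the
right, $w^g$ means $g^{-1}wg$, and $[n]=\{1,\ldots,n\}$. We regard an element $f$
of $M$ as a map on $[n]\cup\{0\}$, which sends $0$ and the points outside the
domain to $0$. The image $\im f$ and the kernel $\ker f$ are those of this total
map, so the rank of $f$ is $|\im f|-1$. For $f,f'\in M$:
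\begin{enumerate}[label=(K\arabic*),ref=K\arabic*]
\item\label{K1} if $f$ and $ff'$ have the same rank, then they have the same
kernel;
\item\label{K2} $\ker f=\ker f'$ if and only if $f'\in fS_n$.
\end{enumerate}
According as $M$ is $I_n$, $T_n$, or $PT_n$, put
\[
J=\{0\},\quad [n],\quad [n]\cup\{0\}\qquad\text{and}\qquad
B=\{\eta\},\quad\{\zeta\},\quad\{\zeta,\eta\}.
\]
For $i\in[n]$ and $j\in J\setminus\{i\}$, let $e_{ij}\in M$ send $i$ to $j$ and
fix all other points. Thus $\zeta$ represents $e_{21}$ and $\eta$ represents
$e_{10}$. Any $f\in M$ has the same kernel as some idempotent $r\in M$, and $r$
is the product of the maps $e_{i,ir}$ with $i\notin\im r$. By~\eqref{K2}, $M$ is
therefore generated by $S_n$ and the maps represented by $B$.

Let $F$ be the monoid free product of $S_n$ and the free monoid $B^*$. Its
elements, which we call \defn{words}, have unique expressions
$g_0b_1g_1\cdots b_kg_k$ with $g_i\in S_n$ and $b_i\in B$. We write
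$w\mapsto\overline w$ for the natural surjection $F\to M$, and we ascribe to $w$
the rank and kernel of $\overline w$.

Each presentation in Section~\ref{sec-intro} defines a quotient $N$ of $F$. Its
relations are true in $M$, as one sees by evaluating both sides. So $F\to M$
factors through $N$, and $S_n$ embeds in $N$. What has to be proved is that
$N\to M$ is injective.

\subsection{A normal form}

In this subsection $N$ is any quotient of $F$ through which $F\to M$ factors.
Suppose that, in $N$, those of $\zeta$ and $\eta$ that belong to $B$ satisfy:
\begin{equation}\tag{Z0}\label{Z0}
\zeta\text{ commutes with }S_{\{3,\ldots,n\}},\qquad
\eta\text{ commutes with }S_{\{2,\ldots,n\}}.
\end{equation}
Then the formulas $z_{2g,1g}=\zeta^g$ and $z_{1g,0}=\eta^g$, for $g\in S_n$,
unambiguously define elements $z_{ij}\in N$ for all $i\in[n]$ and
$j\in J\setminus\{i\}$. They map to the $e_{ij}$, and $z_{ij}^g=z_{ig,jg}$. In
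particular, a relation among the $z_{ij}$ need only be checked for one choice of
subscripts in each $S_n$-orbit.

\begin{proposition}\label{prop-normal}
Suppose that $N$ satisfies~\eqref{Z0} and, whenever the symbols are defined,
\begin{align}
z_{ij}z_{il}&=z_{ij},\tag{Z1}\label{Z1}\\
(i,j)z_{ij}&=z_{ij}&&(j\neq0),\tag{Z2}\label{Z2}\\
z_{ij}z_{kl}&=z_{kl}z_{ij}&&(i\notin\{k,l\},\ k\notin\{i,j\}),
  \tag{Z3}\label{Z3}\\
z_{ij}z_{kj}(i,k)&=z_{ij}z_{kj}&&(i\neq k),\tag{Z4}\label{Z4}\\
z_{ki}z_{i0}&=z_{i0}z_{k0}.\tag{Z5}\label{Z5}
\end{align}
Then $N\to M$ is an isomorphism.
\end{proposition}

Note that~\eqref{Z2} is vacuous for $I_n$, and~\eqref{Z5} is vacuous for $I_n$
and $T_n$.

\begin{proof}
For distinct $i,j,k$ we have
\begin{equation}\label{eq-pass}
z_{ki}z_{ij}=z_{ij}z_{kj}.
\end{equation}
This is~\eqref{Z5} if $j=0$. Otherwise~\eqref{Z2} and~\eqref{Z3} give
$z_{ki}z_{ij}=z_{ki}(i,j)z_{ij}=(i,j)z_{kj}z_{ij}=z_{ij}z_{kj}$.

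For an idempotent $r\in M$, put
\[
z_r=\prod_{i\notin\im r}z_{i,ir}.
\]
The factors commute by~\eqref{Z3}, and $z_r$ maps to $r$. Since any factor can
be placed last or first, \eqref{Z1} and~\eqref{Z2} show that, for
$i\notin\im r$,
\begin{equation}\label{eq-absorb}
z_rz_{ij}=z_r,\qquad\text{and}\qquad (i,ir)z_r=z_r\ \text{ if }ir\neq0.
\end{equation}

\emph{Every element of $N$ has the form $z_rg$ with $g\in S_n$.} As $S_n$
permutes the $z_{ij}$ by conjugation, it is enough to put $z_rz_{ij}$ in this
form. If $i\notin\im r$, then $z_rz_{ij}=z_r$. If $j\notin\im r$, then $j\neq0$
and $z_{ij}=(i,j)z_{ij}=z_{ji}(i,j)$, so $z_rz_{ij}=z_r(i,j)$. If
$i,j\in\im r$, move $z_{ij}$ to the left through $z_r$ using~\eqref{Z3}
and~\eqref{eq-pass}. This changes each factor $z_{ki}$ into $z_{kj}$ and leaves
the other factors alone. The result is $z_{r'}$, where $r'$ is the idempotent
$re_{ij}$.

\emph{If $rg=r'g'$ in $M$, then $z_rg=z_{r'}g'$ in $N$.} The idempotents $r$ and
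$r'$ have the same kernel. Suppose that $i\in\im r'\setminus\im r$, and let
$j=ir$. Then $j\neq 0$ and $j\notin\im r'$, because $jr'=ir'=i$.
By~\eqref{eq-absorb},
\[
z_rg=(i,j)z_rg=z_{r^{(i,j)}}\,(i,j)g,
\]
and the image of $r^{(i,j)}$ is that of $r$ with $j$ replaced by $i$. Repeating
this, we may assume that $\im r=\im r'$, and hence that $r=r'$. Now $g'g^{-1}$
fixes $\im r$ pointwise, so it is a product of transpositions $(i,k)$ with
$i,k\notin\im r$. For such a transposition choose $j\in J\setminus\{i,k\}$. Then
$z_r=z_rz_{ij}z_{kj}$ by~\eqref{eq-absorb}, so $z_r(i,k)=z_r$ by~\eqref{Z4}.
Therefore $z_rg'g^{-1}=z_r$.
\end{proof}

The relations~\eqref{I7} and~\eqref{T8} have the same shape, and the next lemma
applies to both.

\begin{lemma}\label{lem-commute}
Let $e$ and $s$ be elements of a monoid with $e^2=e$, $s^2=1$, and
$ses\,e\,ses=ese$. Then $ee^s=e^se=ee^ss$.
\end{lemma}

\begin{proof}
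The element $f=e^s$ is idempotent, and the hypothesis reads $fef=efs=sfe$.
Multiplying $fef=efs$ on the left by $f$ gives $fef=fefs$, whence
$ef=fefs=fef$. Symmetrically $fe=fef$. So $ef=fe=efs$.
\end{proof}

\subsection{Stabilisers}

Put $t=(1,2)$ and $G=S_{\{3,\ldots,n\}}$, and let $|g|$ be $0$ or $1$ according
as the permutation $g$ is even or odd. For $w\in N$ define
\[
C(w)=\set{g\in S_n}{w^g=w},\qquad K(w)=\set{g\in G}{w^g=t^{|g|}w}.
\]
Since $t$ commutes with $G$, both sets are subgroups. Conjugating the defining
equations by $a^{-1}$ shows that
\begin{equation}\label{eq-stab}
a\,C(w^a)\,a^{-1}\leq C(w)\quad(a\in S_n),\qquad
a\,K(w^a)\,a^{-1}\leq K(w)\quad(a\in G).
\end{equation}

\section{Generating sets for the symmetric group}\label{sec-gen}

Only in this section does the parity of $n$ require separate arguments. We use
Jordan's theorem~\cite[Theorem~3.3A]{DM}: a primitive permutation group on a
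finite set that contains a $3$-cycle contains the alternating group on that set.

\begin{lemma}\label{lem-gen}
Let $n\geq7$. In both Theorem~\ref{thm-T} and Theorem~\ref{thm-PT}, the
permutation $c=\alpha\beta^{-1}$ is odd. Moreover:
\begin{enumerate}[\rm(a)]
\item in Theorem~\ref{thm-T}, $c^2$ fixes $3$ and
$\langle c,\alpha c^2\alpha^{-1}\rangle=S_{\{3,\ldots,n\}}$;
\item in Theorem~\ref{thm-PT},
$\langle c,\alpha c\alpha^{-1}\rangle=S_{\{3,\ldots,n\}}$;
\item in Theorem~\ref{thm-PT}, $c=\gamma\delta^{-1}$ and
$\langle c,\gamma c^2\gamma^{-1}\rangle=S_{\{2,\ldots,n\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying out gives $\alpha\beta^{-1}=\gamma\delta^{-1}$ in
Theorem~\ref{thm-PT}, and the following values of $c$.
\[
\begin{array}{l|ll|ll}
&\text{Case 1}&&\text{Case 2}&\\ \hline
\text{(a)}&(3,6)(5,7,8,\ldots,n)&n\text{ even}&(n,n-1,\ldots,4)&n\text{ odd}\\
\text{(b), (c)}&(4,5)(3,6,7,\ldots,n)&n\text{ odd}&(n,n-1,\ldots,5,3,4)
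  &n\text{ even}
\end{array}
\]
So $c$ is odd, and $c^2$ fixes $3$ in~(a). In each part, let $L$ be the group
generated by the two given elements, and $\Omega$ the set for which we claim
$L=S_\Omega$.

\smallskip\noindent\textbf{Case 1.}
Here $c$ is the product of a transposition $\tau$ and a disjoint cycle $d$ of
odd length. So $\tau\in\langle c\rangle$ and $d\in\langle c^2\rangle$. Hence $L$
also contains the cycle $d'$ that equals $\alpha d\alpha^{-1}$ in (a) and~(b),
and $\gamma d\gamma^{-1}$ in~(c). In the three parts, $d'$ is
\[
(4,6,7,\ldots,n-1),\qquad(5,6,\ldots,n),\qquad(2,5,6,\ldots,n-1).
\]
Each time, $\langle d,d'\rangle$ fixes the smaller point $m$ moved by $\tau$ and
is transitive on $\Omega\setminus\{m\}$. So $L$ contains every transposition
$(m,i)$ with $i\in\Omega\setminus\{m\}$, and $L=S_\Omega$.

\smallskip\noindent\textbf{Case 2.}
Here $L$ contains a $3$-cycle $\theta$, namely
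\begin{align*}
\text{(a)}\quad&\alpha^{c^2}\alpha^{-1}=(3,n-1)(3,4)=(3,n-1,4),\\
\text{(b)}\quad&\alpha^{c}\alpha^{-1}=(4,3,n)(3,4,5)=(3,n,5),\\
\text{(c)}\quad&\rho\,(\rho^2)^c=\rho\,(2,3)(4,n-1)=(2,n,5),
\quad\text{where }\rho=\gamma^{c^2}\gamma^{-1}=(2,n,5,3)(4,n-1).
\end{align*}
Each time, $\langle c,\theta\rangle$ is transitive on $\Omega$, and the support
$Y$ of $\theta$ meets $Yc$. Consider a block of $L$ that meets $Y$ and has more
than one point. Since $\theta$ moves only three points, it preserves this block,
which therefore contains $Y$. Then $c$ preserves the block too, so the block is
$\Omega$. Thus $L$ is primitive. As $c$ is odd, Jordan's theorem gives
$L=S_\Omega$.
\end{proof}

\section{Lower bounds of $3$, $4$, and $8$}\label{sec-lower}

The \defn{type} of $f\in M$ is the double coset $S_nfS_n$, and the type of a word
or relation is that of the element it represents. By~\eqref{K2}, types
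correspond to $S_n$-orbits of kernels. The types of rank $n-1$ are those of the
letters in $B$. In rank $n-2$, the kernel classes with more than one point take
one of the four forms
\begin{equation}\label{eq-types}
\{0,i,j\};\qquad\{i,j,k\};\qquad\{i,j\},\{k,l\};\qquad\{0,i\},\{j,k\},
\end{equation}
with $i,j,k,l\in[n]$ distinct. The first occurs in $I_n$. When $n\geq4$, the
second and third occur in $T_n$, and all four occur in $PT_n$. So the next
theorem gives the bounds $2+1=3$, $2+2=4$, and $4+4=8$ of
Theorems~\ref{thm-I}--\ref{thm-PT}.

\begin{theorem}\label{thm-lower}
Suppose that $n\geq4$ or $M=I_3$. Every presentation for $M$ has at least two
relations of each type of rank $n-1$, and at least one of each type of rank
$n-2$.
\end{theorem}

\begin{proof}
Let $\presn{X}{Q}$ define $M$. We first transfer the relations to $F$. The
letters of $X$ that represent permutations generate $S_n$. For each $b\in B$
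some letter of $X$ has the type of $b$: by~\eqref{K1} and~\eqref{K2}, the first
non-permutation in any expression for $\overline b$ will do. Map each letter of
$X$ to a word in $F$ representing the same element of $M$, choosing that word in
$S_nbS_n$ if the letter has the type of $b$. The resulting homomorphism
$X^*\to F$ is onto, so the images of the relations in $Q$ generate the kernel of
$F\to M$. Relations of rank $n$ become trivial, and types are unchanged.

We may thus assume that $Q$ consists of relations between words in
$F\setminus S_n$. Any two words representing the same element are joined by a
sequence of \defn{steps} $puq\to pvq$, where $p,q\in F$ and $u=v$ or $v=u$
belongs to $Q$. We are free to multiply both sides of a relation by
permutations.

The \defn{head} of a word $w=g_0b_1g_1\cdots b_kg_k$ with $k\geq1$ is
$h(w)=g_0b_1$. A step can change the head only if $p\in S_n$, and then it
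changes $p\,h(u)$ into $p\,h(v)$. By~\eqref{K1}, a word of rank $n-1$ has the
same kernel as its head.

\smallskip\noindent\textbf{Rank $n-2$.}
Let $f$ have rank $n-2$. By~\eqref{eq-types}, $f=e_{ij}f$ holds for two maps
$e_{ij}$ with different kernels. So $f$ is represented by two words whose heads
have different kernels, and some step $puq\to pvq$ between them changes the
kernel of the head. Then $p\in S_n$ and $\ker h(u)\neq\ker h(v)$, so $u=v$ does
not have rank $n-1$. As $puq$ represents $f$, the word $pu$ has rank exactly
$n-2$, and so has the kernel of $f$. Hence $u=v$ has the type of $f$.

\smallskip\noindent\textbf{Rank $n-1$, for $n\geq4$.}
Fix $b\in B$, and let $H=\set{g\in S_n}{\ker gb=\ker b}$. This is the stabiliser
of $1$ if $b=\eta$, and of $\{1,2\}$ if $b=\zeta$, so it is not cyclic. Let
$u_i=v_i$, for $1\leq i\leq m$, be the relations of the type of $b$. After left
multiplication by permutations, we may assume that $h(u_i)=b$. Then
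$h(v_i)=a_ib$ for some $a_i\in H$.

Given $g\in H$, there is by~\eqref{K2} a sequence of steps from $bg'$ to $gb$,
for some $g'\in S_n$. If one of these steps changes the head, then $p\in S_n$
and $\ker pu=\ker b$, so the step uses one of the relations $u_i=v_i$. It
therefore multiplies the permutation in the head on the right by $a_i^{\pm1}$.
That permutation starts as $1$ and ends as $g$. Hence $a_1,\ldots,a_m$ generate
$H$, and $m\geq2$.

\smallskip\noindent\textbf{Rank $2$, for $I_3$.}
Put $s=(2,3)$. The words $\eta$, $\eta^2$, and $s\eta s$ are joined by steps
that use only relations of rank $2$. Suppose that there is just one such
relation. It can be applied to $\eta$, so we may assume that it is $\eta=v$. If
$\eta$ occurs $k\geq1$ times in $v$, then each step changes the number of
occurrences of $\eta$ by $\pm(k-1)$, and so $k=2$. Write
$v=g_0\eta g_1\eta g_2$. Since $v$ represents $\overline\eta$, each $g_i$ lies in
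$\{1,s\}$ and $g_0g_1g_2=1$.

If $g_0=1$, no step alters the first permutation of a word, and if $g_2=1$, no
step alters the last. Either way $s\eta s$ could not be reached from $\eta$. So
$v=s\eta^2s$. Now the homomorphism $F\to S_3$ that fixes $S_3$ pointwise and
sends $\eta$ to $(1,2,3)$ takes the same value on $\eta$ and $v$, but different
values on $\eta$ and $\eta^2$. This is a contradiction.
\end{proof}

\section{Symmetric inverse monoid}\label{sec-I}

Let $N$ be defined by the presentation in Theorem~\ref{thm-I}, and put
$\sigma=(2,3,\ldots,n)$. Relation~\eqref{I6} says that
$\eta^{\sigma^{-1}}=\eta^2$. Since $C(\eta)\leq C(\eta^2)$, it follows
from~\eqref{eq-stab} that $C(\eta)$ is closed under conjugation by $\sigma$. It
contains $(2,3)$ by~\eqref{I2}, and hence contains $(3,4),\ldots,(n-1,n)$. This
proves~\eqref{Z0}. In particular $\sigma\in C(\eta)$, so $\eta^2=\eta$, which
is~\eqref{Z1}.

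By~\eqref{I7}, Lemma~\ref{lem-commute} applies with $e=\eta$ and $s=(1,2)$. It
gives $z_{10}z_{20}=z_{20}z_{10}=z_{10}z_{20}(1,2)$, which is~\eqref{Z3}
and~\eqref{Z4}. Proposition~\ref{prop-normal} completes the proof of
Theorem~\ref{thm-I}.\qed

\section{The full transformation monoid}\label{sec-T}

Let $N$ be defined by the presentation in Theorem~\ref{thm-T}. Put
$y=\zeta^{(1,3)}$ and $c=\alpha\beta^{-1}$. Relations~\eqref{Ta} and~\eqref{Tb}
read
\[
\zeta^\alpha=\zeta y,\qquad\zeta^\beta=t\zeta y.
\]
Hence $\zeta^c=t\zeta$, that is, $c\in K(\zeta)$. So $c^2$ commutes with
$\zeta$. It fixes $1$ and $3$, so it also commutes with $y$, and therefore
$c^2\in K(\zeta^\alpha)$. By~\eqref{eq-stab},
$\alpha c^2\alpha^{-1}\in K(\zeta)$, and Lemma~\ref{lem-gen}(a) gives
$K(\zeta)=G$.

Since $\alpha$ is odd, \eqref{Ta} now reads $t\zeta=\zeta y$. Conjugation by
$(4,5)$ sends $\zeta$ to $t\zeta$, and so sends $y$ to
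$(t\zeta)^{(1,3)}=(\zeta y)^{(1,3)}=y\zeta$. Applying it to $t\zeta=\zeta y$, we
find that $\zeta=t\zeta y\zeta=\zeta^2$. So $y$ is idempotent as well, and
\begin{equation}\label{eq-finish}
\zeta=t\zeta y=\zeta y^2=\zeta y=t\zeta.
\end{equation}
The equation $t\zeta=\zeta$ gives~\eqref{Z0}, because $K(\zeta)=G$, and it also
gives~\eqref{Z2}. As $\zeta=z_{21}$ and $y=z_{23}$, the equations
$\zeta^2=\zeta=\zeta y$ give~\eqref{Z1}.

By~\eqref{T8}, Lemma~\ref{lem-commute} applies with $e=\zeta$ and $s=(2,3)$, so
$z_{21}z_{31}=z_{31}z_{21}=z_{21}z_{31}(2,3)$. This is~\eqref{Z4} and the case
$j=l$ of~\eqref{Z3}. The case $j\neq l$ is~\eqref{T7}, which says that
$z_{3n}z_{21}=z_{21}z_{3n}$. Proposition~\ref{prop-normal} completes the proof
of Theorem~\ref{thm-T}.\qed

\section{Partial transformation monoid}\label{sec-PT}

Let $N$ be defined by the presentation in Theorem~\ref{thm-PT}. This time put
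$y=\eta^t$ and $c=\alpha\beta^{-1}=\gamma\delta^{-1}$.
Relations~\eqref{Pa}--\eqref{Pd} read
\[
\zeta^\alpha=t\zeta y,\qquad\zeta^\beta=\zeta y,\qquad
\eta^\gamma=\eta^\delta=\eta\zeta^t.
\]
Hence $\zeta^c=t\zeta$ and $\eta^c=\eta$, that is, $c\in K(\zeta)\cap C(\eta)$.
Since $c$ commutes with $t$, the displayed equations show that
$c\in K(\zeta^\alpha)$ and $c^2\in C(\eta^\gamma)$. By~\eqref{eq-stab} and
Lemma~\ref{lem-gen}(b),~(c),
\[
K(\zeta)=G\qquad\text{and}\qquad C(\eta)\geq S_{\{2,\ldots,n\}}.
\]

Since $\beta$ is odd, \eqref{Pb} now reads $t\zeta=\zeta y$, while~\eqref{Pg}
conjugated by $t$ reads $y=y\zeta$. Conjugating the latter by $(4,5)$ gives
$y=yt\zeta=y\zeta y=y^2$. So the calculation~\eqref{eq-finish} is valid here
too, and $t\zeta=\zeta=\zeta y$. As before, \eqref{Z0} and~\eqref{Z2} follow.
As $y=z_{20}$, the equations $\zeta y=\zeta$ and $y\zeta=y=y^2$ give
$z_{ij}z_{i0}=z_{ij}$ and $z_{i0}z_{il}=z_{i0}$ for all $j,l\neq i$. Thus
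$z_{ij}z_{il}=z_{ij}z_{i0}z_{il}=z_{ij}$, which is~\eqref{Z1}.

Multiplying~\eqref{P6} on the left by $t$ gives $\eta t\eta t=\zeta\eta$. This
says that $z_{10}z_{20}=z_{21}z_{10}$, which is~\eqref{Z5}. Together
with~\eqref{P6} it also yields~\eqref{I7}:
\[
t\eta t\eta t\,\eta t=\zeta\eta^2t=\zeta\eta t=\eta t\eta.
\]
Since $\eta$ and $\zeta$ are idempotent and \eqref{I7}, \eqref{T7},
and~\eqref{T8} hold, the final paragraphs of Sections~\ref{sec-I}
and~\ref{sec-T} apply. They give~\eqref{Z4}, and they give~\eqref{Z3} unless
exactly one of $j$ and $l$ is $0$. That case is~\eqref{P5}, which says that
$z_{30}z_{21}=z_{21}z_{30}$. Proposition~\ref{prop-normal} completes the proof
of Theorem~\ref{thm-PT}.\qed

\end{document}
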